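# Oriented Gorenstein algebras before group completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoyois, Jelisiejew, Nardin and Yakerson proved that oriented finite Gorenstein algebras and symmetric bilinear forms have $\mathbb A^1$-equivalent group completions. We describe the stack of such algebras in each degree $d$, with no group completion. In characteristic zero it is motivically a pushout of smooth stacks, and over a general base the analogous statement holds after one suspension. Its complex points are obtained from $BO(d-2)$ by attaching a disc bundle over $S^1\times BS_d$. We deduce its integral cohomology and the exact connectivity of the forgetful map to $BO(d)$, which is $d+2$ for $d\ge 8$.

## 1. Introduction

The stack of finite flat algebras of degree $d$ is $\mathbb A^1$-equivalent to the stack of vector bundles of rank $d-1$ [HJNTY, Theorem 2.1]. For oriented Gorenstein algebras, only a stable analogue has been available. The main theorem of [HJNY], Theorem 3.1 there, says that the forgetful map
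$$\eta\colon \mathrm{FGor}^{\rm or}\to \mathrm{Vect}^{\rm sym}$$
is an $\mathbb A^1$-equivalence after group completion. The later work on Dedekind bases [B] and on bases where $2$ is not invertible [CHN] also concerns the stable theory.

In a fixed degree, the closest results we know are in [HJNY, §6]. They concern the map $\alpha\colon \mathrm{Vect}^{\rm sym}_{d-2}\to\mathrm{FGor}^{\rm or}_d$ that adjoins a unit and a socle to a form. It is shown there that $\alpha$ is an $\mathbb A^1$-equivalence onto the isotropic locus, but is not a motivic equivalence onto the whole stack over a formally real field. Remark 6.2 of that paper suggests that $\alpha$ may be an $\mathbb A^1$-equivalence onto the locus $\mathcal Z_d$ of non-étale algebras.

We first show that this suggestion is correct on regular affine schemes flat over $\mathbb Z$, and false in characteristic $2$. With "non-reduced" in place of "non-étale", it is correct in every characteristic (Theorem 2.1). The theorem of [HJNY] is recovered by letting $d$ tend to infinity (Remark 2.2).

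We then describe the whole stack. When $d!$ is invertible, there is a motivic equivalence (Theorem 3.1)
$$\Sigma\operatorname{cofib}(\alpha)\simeq\Sigma\big([\mathbb G_m^d/S_d]\,/\,[H/S_d]\big),\qquad H=\{w\in\mathbb G_m^d\mid w_1+\dots+w_d=0\}.$$
In particular, $\alpha$ is an isomorphism on motivic cohomology in weights at most $d-2$. Over a field of characteristic zero the suspension can be removed, provided étale algebras are replaced by curvilinear ones (Theorem 4.1):
$$\mathrm{FGor}^{\rm or}_d\ \simeq\ \mathrm{Vect}^{\rm sym}_{d-2}\sqcup_{\mathrm{FCurv}^{\rm or,0}_d}\mathrm{FCurv}^{\rm or}_d.$$
By [HJNY, Proposition 5.3], both formulas also describe the oriented Hilbert scheme $\mathrm{Hilb}^{\rm Gor,or}_d(\mathbb A^\infty)$.

On complex points, étale algebras suffice without suspension (Theorem 5.1). This gives the optimal stable range for $\eta$ (Theorem 6.1): the map $\mathrm{FGor}^{\rm or}_d(\mathbb C)\to BO(d)$ is $c(d)$-connected and not $(c(d)+1)$-connected, where
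$$c(d)=\begin{cases}d& d=3,4,\\ d+1& d=2,6,7,\\ d+2& d=5\text{ or }d\ge8.\end{cases}$$

**Remark 1.1.** In positive characteristic we prove the pushout formula only after suspension. We do not decide whether $\mathrm{Vect}^{\rm sym}_{d-2}\to\mathcal Z_d$ is a motivic equivalence in odd characteristic $p\le d$.

### 1.2. Conventions

Throughout, $d\ge2$. An oriented Gorenstein $R$-algebra is a finite locally free commutative $R$-algebra $A$ with a linear map $\varphi\colon A\to R$ such that the form $\varphi(xy)$ is non-degenerate. The algebra $\alpha(V,B)$ is $R[x]/x^2\oplus V$, with $xV=0$ and $vv'=B(v,v')x$, oriented by the coefficient of $x$. An algebra is *curvilinear* if its geometric fibers are products of algebras $k[x]/x^n$.

| presheaf | objects $(A,\varphi)$ of degree $d$ |
|---|---|
| $X=\mathrm{FGor}^{\rm or}_d$ | all |
| $X^0$ | isotropic: $\varphi(1)=0$ |
| $\mathrm{FCurv}^{\rm or}_d$ | $A$ is curvilinear |
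| $\mathcal Z_d$ | no fiber of $A$ is étale |
| $\mathcal N_d$ | $\varphi(x)=1$ for some nilpotent global section $x$ of $A$ |

A superscript $0$ denotes intersection with $X^0$. We use the *Rees homotopy* of [HJNY, Proposition 6.5], a result also obtained by Totaro. For $(A,\varphi)\in X^0(R)$, the algebra
$$R\oplus t\ker\varphi\oplus t^2A[t]\subset A[t],$$
oriented by $t^{-2}\varphi$, is an object of $X^0(R[t])$. Its fiber at $1$ is $(A,\varphi)$ and its fiber at $0$ is $\alpha(\ker\varphi/R)$. Hence $\alpha\colon\mathrm{Vect}^{\rm sym}_{d-2}\to X^0$ is an $\mathbb A^1$-homotopy equivalence.

Presheaves take values in spaces. An $\mathbb A^1$-equivalence is a map inverted by the singular construction $L_{\mathbb A^1}$. Base schemes are noetherian of finite dimension, and $\mathbf H(S)$ is the $\infty$-category of motivic spaces over $S$. We evaluate motivic spaces on essentially smooth schemes by continuity. We need three general facts.

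* **(L)** For a closed immersion $i$, the functor $i_*$ on motivic spaces is fully faithful. Its image consists of the spaces that are contractible on the open complement [MV, §3, Theorem 2.21].
* **(S)** For a finitely generated separable extension $K$ of the base field, $\pi_0Y(K)\to\pi_0(L_{\rm mot}Y)(K)$ is surjective [MV, §2, Corollary 3.22].
* **(C)** Over a perfect field, a motivic space $Y$ is connected as a Nisnevich sheaf if $Y(K)$ is connected for all such $K$ [M1, Lemma 6.1.3].

## 2. Non-reduced oriented Gorenstein algebras

In this section we treat the locus $\mathcal Z_d$. It contains $\mathcal N_d$, through which $\alpha$ factors.

**Theorem 2.1.**

1. *The map $\alpha\colon\mathrm{Vect}^{\rm sym}_{d-2}\to\mathcal N_d$ is an $\mathbb A^1$-equivalence on all schemes.*
2. *Let $R$ be a regular domain, or a normal noetherian domain with $d!\in R^\times$. Then $(A,\varphi)\in X(R)$ lies in $\mathcal N_d(R)$ if and only if $A$ is not reduced.*
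3. *If moreover $R$ has characteristic $0$ or $>d$, then $(L_{\mathbb A^1}\mathrm{Vect}^{\rm sym}_{d-2})(R)\to(L_{\mathbb A^1}\mathcal Z_d)(R)$ is an equivalence. In particular, $\mathrm{Vect}^{\rm sym}_{d-2}\to\mathcal Z_d$ is a motivic equivalence over $\mathbb Z$ and over fields of characteristic $0$ or $>d$.*
4. *Over a perfect field of characteristic $2$, this map is not a motivic equivalence.*

*Proof.* (1) The Rees homotopy preserves $\mathcal N_d^0$: if $x$ is nilpotent with $\varphi(x)=1$, then $t^2x$ has the same properties in the Rees algebra. So $\mathrm{Vect}^{\rm sym}_{d-2}\to\mathcal N^0_d$ is an $\mathbb A^1$-equivalence.

Let $\tilde{\mathcal N}$ be the presheaf of triples $(A,\varphi,x)$ with $x$ nilpotent and $\varphi(x)=1$. The pullback of $\tilde{\mathcal N}\to\mathcal N_d$ to any scheme has a section, and straight lines contract it onto that section. Taking colimits, we find that $\tilde{\mathcal N}\to\mathcal N_d$ and $\tilde{\mathcal N}^0\to\mathcal N_d^0$ are $\mathbb A^1$-equivalences.

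The element $a_t=1-t\varphi(1)x$ is a unit of $A[t]$, and $\varphi(a_t)=(1-t)\varphi(1)$. Therefore
$$(A,\varphi,x)\mapsto\big(A[t],\ \varphi(a_t\,\cdot),\ a_t^{-1}x\big)$$
is a deformation retraction of $\tilde{\mathcal N}$ onto $\tilde{\mathcal N}^0$. It follows that $\mathcal N_d^0\to\mathcal N_d$ is an $\mathbb A^1$-equivalence.

(2) One direction is clear. Suppose that $A$ is not reduced. Since $A$ embeds in its generic fiber, there is a prime $\mathfrak p$ over $(0)\subset R$ such that $A_{\mathfrak p}$ is not a field.

The finite extension $R\subset A/\mathfrak p$ has an $R$-linear retraction. For regular $R$ this is the direct summand theorem [Ho, A]. In the other case, divide the field trace by the degree.

By non-degeneracy, the composite $A\to A/\mathfrak p\to R$ equals $\varphi(x\,\cdot)$ for some $x\in A$. Then $\varphi(x)=1$. Also $\varphi(x\mathfrak pA)=0$, so $x\mathfrak p=0$. Since $\mathfrak pA_{\mathfrak p}\ne0$, we must have $x\in\mathfrak p$. Hence $x^2=0$.

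(3) A reduced algebra of degree $d$ over a field of characteristic $0$ or $>d$ is étale. By (2), $\mathcal N_d$ and $\mathcal Z_d$ therefore agree on all polynomial rings over $R$. Now apply (1).

(4) Let $K=k(a,b_3,\dots,b_d)$. Orient the non-étale algebra $K[x]/(x^2-a)\times K^{d-2}$ by $\varphi(r+sx,c)=r+\sum b_ic_i$. Its form $\langle1,a,b_3,\dots,b_d\rangle$ is anisotropic, because the entries are linearly independent over $K^2$. So it is not Witt equivalent to a form of rank $d-2$ [MH, III, §1].

The class of the underlying form defines a map from $\mathcal Z_d$ to the unramified sheaf $\underline{\rm GW}$, which is $\mathbb A^1$-invariant [M2, §3.2]. By (S), our algebra is not in the image of $\pi_0(L_{\rm mot}\mathrm{Vect}^{\rm sym}_{d-2})(K)$. ∎

**Remark 2.2.** The map $\alpha$ lifts to an $\mathbb A^1$-equivalence onto the stack $\mathrm{FGor}^{\rm or,+}_d$ of isotropically augmented algebras [HJNY, Propositions 2.20 and 3.6]. By (1), $\mathrm{FGor}^{\rm or,+}_d\to\mathcal N_d$ is thus an $\mathbb A^1$-equivalence in each degree. Taking the product with $R[x]/x^2$ sends $X$ into $\mathcal N_{d+2}$. Passing to telescopes therefore gives [HJNY, Proposition 3.5], from which the main theorem of that paper is deduced.

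## 3. The cofiber of $\alpha$

Let $\mathcal U$ be an open substack of the stack $\mathrm{FGor}_d$ of unoriented Gorenstein algebras, and let $X_{\mathcal U}\subset X$ be its preimage. Put
$$P=X^0\sqcup_{X^0_{\mathcal U}}X_{\mathcal U}.$$
This is the union of the subpresheaves $X^0$ and $X_{\mathcal U}$ of $X$.

**Theorem 3.1.** *Suppose that $\mathcal U$ contains every reduced algebra of degree $d$ over every field over $S$. Then $X/P$ is motivically contractible over $S$. Consequently*
$$\Sigma\operatorname{cofib}(\alpha)\simeq\Sigma(X_{\mathcal U}/X^0_{\mathcal U}).$$

The syntomic locus always satisfies the hypothesis. If $d!$ is invertible on $S$, so does the étale locus. In that case $X_{\mathcal U}=[\mathbb G_m^d/S_d]$ and $X^0_{\mathcal U}=[H/S_d]$, the coordinates being the values of $\varphi$ on the primitive idempotents.

We write $A^\times$ for the scheme of units of $A$.

**Lemma 3.2.** *Let $(A,\varphi)\in X(R)$, and let $J\subset A$ be a square-zero ideal that is a subbundle of positive rank. If $m\ge1$ is invertible in $R$, the inclusion $\{a\mid\varphi(a^m)=0\}\subset A^\times$ is a motivic equivalence over $R$.*

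*Proof.* The map $A^\times\to(A/J)^\times$ is a torsor under the vector group $1+J$, and
$$\varphi\big((a(1+j))^m\big)=\varphi(a^m)+m\varphi(a^mj).$$
The functional $j\mapsto m\varphi(a^mj)$ depends only on $a$ modulo $J$. It vanishes at no point, because the kernel of an orientation contains no nonzero ideal. So both schemes are torsors under vector bundles over $(A/J)^\times$. ∎

*Proof of Theorem 3.1.* Write $\mathrm{FGor}_d$ as the colimit of the smooth $S$-schemes $T$ mapping to it. If $A$ is the algebra over $T$, the pullbacks of $X$ and $X^0$ are open in the vector bundles $A^\vee$ and $(A/\mathcal O_T)^\vee$. They are thus smooth over $T$. Hence $C=X_T/P_T$ is a pointed motivic space over $T$ whose formation commutes with every base change. It suffices to show that $C$ is contractible.

By (L) and noetherian induction, it is enough to show that $C$ is contractible on some nonempty open subset of each nonempty reduced closed subscheme of $T$. Take a generic point $\xi$ of such a subscheme. If $A_\xi$ lies in $\mathcal U$, then $P=X$ near $\xi$.

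Otherwise $A_\xi$ is not reduced. Choose an orientation $\varphi$ and a nonzero square-zero ideal of $A_\xi$, and spread them out to a neighborhood of $\xi$. There the orientations are the functionals $\varphi(a\,\cdot)$ with $a\in A^\times$. Lemma 3.2 with $m=1$ shows that $X^0\to X$ and $X^0_{\mathcal U}\to X_{\mathcal U}$ are equivalences over this neighborhood, hence so is $P\to X$.

The last assertion follows because $X/P$ is the cofiber of $X_{\mathcal U}/X_{\mathcal U}^0\to X/X^0$. ∎

**Corollary 3.3.** *If $d!$ is invertible on $S$, the suspension spectrum of $\operatorname{cofib}(\alpha)$ is $(d-1)$-effective. If $S$ is moreover the spectrum of a field, $\alpha$ induces an isomorphism on motivic cohomology in weights $\le d-2$.*

*Proof.* Let $A$ be finite étale of degree $n\ge1$ over $T$. Let $W_m\subset A^\vee$ be the locus where at most $m$ of the $n$ étale-local coordinates vanish. Let $W_m^0$ be its intersection with the hyperplane $\varphi(1)=0$, and put $C(A)=W_0/W_0^0$. By Theorem 3.1, it suffices to show that $C(A)$ is $(n-1)$-effective. We use induction on $n$.

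The schemes $W_{n-1}$ and $W^0_{n-1}$ are punctured vector bundles of ranks $n$ and $n-1$. Their quotient is stably the fiber of the map between the two Thom spectra, so it is $(n-1)$-effective.

For $1\le m\le n-1$, consider the finite étale $T$-scheme of decompositions $A=A'\times A''$ with $\deg A''=m$. The stratum $W_m\setminus W_{m-1}$ is the scheme of orientations of $A'$ over it. This stratum is smooth of codimension $m$ and transverse to the hyperplane. By homotopy purity, the cofiber of $W_{m-1}/W^0_{m-1}\to W_m/W^0_m$ is the pushforward of $\mathrm{Th}(A''^\vee)\wedge C(A')$. By induction this is $(n-1)$-effective. Descending on $m$ proves the claim. ∎

## 4. The motivic homotopy type of the stack $\mathrm{FGor}^{\rm or}_d$

In this section $k$ is a field of characteristic zero, and $\mathcal U$ contains the étale locus.

The fiber $F_q$ of $\eta$ over a form $q=(V,B)$ of rank $d$ is the scheme of unital commutative algebra structures on $V$ with $B(xy,z)=B(x,yz)$. The orientation is $B(1,-)$. Let $P_q\subset F_q$ be the preimage of $P$.

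**Theorem 4.1.**

1. *If $\mathcal U$ contains all curvilinear algebras, then $P\to X$ is a motivic equivalence over $k$.*
2. *For any $\mathcal U$ as above and any form $q$ over $k$, the map $P_q\to L_{\rm mot}F_q$ is the initial map from $P_q$ to a connected motivic space.*
3. *If $\mathcal U$ is the étale locus, then $P\to X$ is not a motivic equivalence.*

The proof has two steps. We first show that connected motivic spaces do not distinguish $P_q$ from $F_q$. We then show that, under the hypothesis of (1), both are connected.

Let $p\colon\mathbb A^1\to\operatorname{Spec}k$ be the projection, $i$ the zero section, and $j\colon \mathbb G_m\to\mathbb A^1$ its complement.

**Lemma 4.2.** *If $Y\in\mathbf H(k)$ is pointed and connected, then $Y^{\mathbb G_m}$ and $Y'=j_*j^*p^*Y$ are connected.*

*Proof.* Let $K/k$ be finitely generated. A section of $Y$ over $\mathbb G_{m,K}$ is trivial on a dense open subset $W$. It glues with the base point on $W\cup\{0\}$ to a section over $\mathbb A^1_K$, so it is trivial. The first claim follows from (C).

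For the second we use the gluing argument familiar from the Nisnevich conjecture on torsors, as in [F]. Let $t\colon T\to\mathbb A^1$ be smooth, let $z\in T$ lie over $0$, and let $y\in Y(T[1/t])$. We must trivialize $y$ after passing to a Nisnevich neighborhood of $z$.

The section $y$ is trivial outside a nowhere dense closed subset of $T[1/t]$. The closure $Z$ of this subset contains no component of $t^{-1}(0)$, and we may assume $z\in Z$. Change base to the henselization $\mathfrak o$ of $\mathbb A^1$ at $0$.

The presentation lemma of Schmidt and Strunk [SS, Theorem 2.4] now gives, after shrinking $T$ Nisnevich-locally, a smooth $\mathfrak o$-scheme $V$ and an étale $\mathfrak o$-map $T\to\mathbb A^1_V$ with the following properties. It embeds $Z$ as a closed subscheme finite over $V$, and $T$ and $\mathbb A^1_V\setminus Z$ form a Nisnevich square.

After inverting $t$, the section $y$ glues with the base point to a section over $\mathbb A^1_{V[1/t]}$. Since $k$ is infinite, some constant section of $\mathbb A^1_V$ misses $Z$ once $V$ is shrunk around the image of $z$. By $\mathbb A^1$-invariance, the glued section is trivial. ∎

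**Lemma 4.3.** *For $Y$ as above, there is a cartesian square in $\mathbf H(\mathbb A^1)$*
$$\begin{array}{ccc}p^*Y&\to&Y'\\ \downarrow&&\downarrow\\ i_*Y&\to&i_*Y^{\mathbb G_m}.\end{array}$$

*Proof.* We work with Nisnevich sheaves on $\mathrm{Sm}_{\mathbb A^1}$. Let $L$ be the localization at all projections $\mathbb A^1\times T\to T$ and at the maps $\emptyset\to T$ with $T$ over $\mathbb G_m$. By (L), $L=i_*i^*L_{\rm mot}$. In particular $Lp^*Z=i_*Z$ for $Z\in\mathbf H(k)$.

The generating maps remain $L$-equivalences after every base change. Since colimits are universal, this property passes to coproducts, pushouts, codiagonals and transfinite composites. By the small object argument, every unit map $G\to LG$ has it.

Let $\Phi$ be the fiber of $p^*Y\to Y'$. It is contractible over $\mathbb G_m$, so $\Phi=i_*\Phi_0$, where
$$\Phi_0=p_*\Phi=\operatorname{fib}(Y\to Y^{\mathbb G_m}).$$
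Apply the counit $\epsilon\colon p^*p_*\to\mathrm{id}$ to the fiber sequence $\Omega Y'\to\Phi\to p^*Y$. On $p^*Y$ it is an equivalence. On $\Phi$ it is the unit $p^*\Phi_0\to Lp^*\Phi_0$. Thus $\Omega\epsilon_{Y'}$ is a base change of a unit, and so it is an $L$-equivalence.

By Lemma 4.2, the source and target of $\epsilon_{Y'}\colon p^*Y^{\mathbb G_m}\to Y'$ are the bar constructions of their loop spaces. As $L$-equivalences are closed under finite products and colimits, $\epsilon_{Y'}$ is an $L$-equivalence. Hence applying $L$ to $p^*Y\to Y'$ gives $i_*(Y\to Y^{\mathbb G_m})$, and the unit of $L$ defines the square.

The induced map of horizontal fibers $\Phi\to i_*\Phi_0$, precomposed with $\epsilon_\Phi$, is the unit of $p^*\Phi_0$. It is therefore an $L$-equivalence between local objects, hence an equivalence. Since $Y'$ is connected, the square is cartesian. ∎

**Lemma 4.4.** *Let $T$ be smooth over $k$, and let $G\to G'$ be a map between finite colimits of smooth $T$-schemes of finite type. Suppose that it is a motivic equivalence over every residue field of $T$. Then $Y(G')\to Y(G)$ is an equivalence for every connected $Y\in\mathbf H(k)$.*

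*Proof.* Allow $T$ to be regular and essentially of finite type over $k$. We use induction on $\dim T$, for all $Y$ at once. The case of dimension zero is the hypothesis.

The assignments $W\mapsto Y(G_W)$ and $W\mapsto Y(G'_W)$ are Zariski sheaves on $T$. Because the colimits are finite, their stalks are their values on the local rings. So we may assume that $T$ is local.

Choose $t\in\mathfrak m\setminus\mathfrak m^2$. In characteristic zero, $t\colon T\to\mathbb A^1$ is essentially smooth. Lemma 4.3 gives, naturally in $G$,
$$Y(G)\simeq Y(G_{t\ne0})\times_{Y^{\mathbb G_m}(G_{t=0})}Y(G_{t=0}).$$
Both $T_{t\neq0}$ and $T_{t=0}$ are regular of smaller dimension, and $Y^{\mathbb G_m}$ is connected. The induction hypothesis applies to all three terms. ∎

If $A$ is a point of $F_q$ and $b\in A^\times$, let $A_b$ be the point of $F_q$ with multiplication $b^{-1}xy$. Its unit is $b$, and multiplication by $b$ is an isomorphism $(A,\varphi(b^2\,\cdot))\simeq A_b$.

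**Lemma 4.5.** *Let $q$ be a form over a field $K$ of characteristic zero. Then $F_q(K)$ is nonempty, and any two of its points are joined by a chain of affine lines. The same holds for $P_q$ if $\mathcal U$ contains all curvilinear algebras.*

*Proof.* Each orthogonal basis of $q$ is the set of primitive idempotents of a unique point of $F_q(K)$. Call such points *split*.

Every non-degenerate form over $K[t]$ is extended from $K$, by Harder's theorem [L, VII, §3]. Hence an affine line in $X$ lifts to $F_q$ with any prescribed initial point over its origin. It is enough to establish the following four claims.

*(a) A non-reduced point is joined to an isotropic one without changing the underlying algebra.* Take $x$ with $x^2=0$ and $\varphi(x)=1$, as in the proof of Theorem 2.1(2). Use $A_b$ with $b=1-t\varphi(1)x/2$.

*(b) An isotropic point is joined to a split one through isotropic points.* Here $q$ is isotropic. In an orthogonal basis $(\epsilon_i)$ it has an isotropic vector $\sum z_i\epsilon_i$ with all $z_i\ne0$. This is clear for $d=2$, and for $d\ge3$ the quadric is irreducible with dense $K$-points. The basis $(z_i\epsilon_i)$ gives an isotropic split point. The Rees homotopy joins any isotropic point to $\alpha(W)$, where $W\perp\mathrm{Hyp}\simeq q$. By Witt cancellation, $W$ is the same for both points.

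*(c) An étale point is joined to a split one through curvilinear algebras.* We use a pencil as in Cazanave's work on rational functions [C]. Write $A=K[x]/(f)$ with $f$ monic. There is a polynomial $g$ of degree $<d$, prime to $f$, such that $\varphi(h)$ is the coefficient of $x^{d-1}$ in $hg$ modulo $f$. The same formula orients $K[t,x]/(f+tg)$, since $g$ is a unit there.

For general $c\in K$, the number $t_0=-f(c)/g(c)$ is not a critical value of $-f/g$. The fiber at $t_0$ is then étale and has a factor $K$. Repeat with the complementary factor.

*(d) Two split points are joined through curvilinear algebras.* Any two orthogonal bases are connected by steps that change at most two vectors [O, 58:1]. So we may assume $d=2$.

Any two nonzero vectors of $K^2$ are connected by a chain of lines avoiding $0$. Given such a line $u\in K[t]^2$, complete it to a basis $(u,v)$. A point of $F_q(K[t])$ with unit $u$ is a choice of $w=v^2$ satisfying $B(w,u)=B(v,v)$. These choices form a torsor under $u^\perp\simeq K[t]$, so the values of $w$ at $0$ and $1$ can be prescribed. ∎

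*Proof of Theorem 4.1.* (2) Let $\mathcal B$ be the quotient of the presheaf of sets $F_q$ by the equivalence relation $A\sim A_b$. Let $T$ be smooth, and let $T\to\mathcal B$ be represented by $(A,\varphi)$. The pullback of $F_q$ is the smooth $T$-scheme $A^\times$. The pullback of $P_q$ is the union of two smooth subschemes: $\{b\mid\varphi(b^2)=0\}$ and the preimage of $\mathcal U$.

At a point of $T$ mapping to $\mathcal U$, this union is everything. At any other point, $A$ is non-reduced and Lemma 3.2 applies with $m=2$. So the hypothesis of Lemma 4.4 holds. Taking the limit over all $T\to\mathcal B$ gives $Y(F_q)\simeq Y(P_q)$ for every connected $Y$. Finally, $L_{\rm mot}F_q$ is connected by Lemma 4.5, (S) and (C).

(1) In this case $L_{\rm mot}P_q$ is connected too. By (2), $P_q\to F_q$ is a motivic equivalence for every form $q$ over every field of characteristic zero.

Regard $P$ and $X$ as presheaves on the category of pairs $(T,q)$ with $T\in\mathrm{Sm}_k$ and $q\in\mathrm{Vect}_d^{\rm sym}(T)$. Let $L'$ be the localization at Nisnevich covers and at the projections $(T\times\mathbb A^1,q)\to(T,q)$. Forgetting $q$ preserves colimits and takes these maps to motivic equivalences. It thus suffices to prove $L'P\simeq L'X$.

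The functor $L'$ is obtained by iterating sheafification and the singular construction. Both commute with restriction to $\mathrm{Sm}_T$ for a fixed pair $(T,q)$. So we must show that $P_q\to F_q$, restricted to $\mathrm{Sm}_T$, is a motivic equivalence over $T$.

Both presheaves preserve filtered colimits of rings, so this may be checked over the henselizations $R$ of $T$. Such a ring contains a copy of its residue field $K$ and is essentially smooth over it. By diagonalization and Hensel's lemma, $q_R$ is extended from $K$. The map over $R$ is therefore the pullback of a motivic equivalence over $K$.

(3) Put $E=[\mathbb G_m^d/S_d]$. It is $\mathbb A^1$-invariant on smooth $k$-schemes, since finite étale covers and units are. For connected smooth $T$, set
$$Y(T)=*\sqcup\big(E(T)\setminus E^0(T)\big).$$
The vanishing of $\varphi(1)$ can be tested on any nonempty étale $T$-scheme. Hence $Y$ defines an $\mathbb A^1$-invariant Nisnevich sheaf.

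Collapsing $X^0$ gives a map $P\to Y$ that separates the orientations $(1,1,\dots,1)$ and $(4,1,\dots,1)$ of $k^d$. Their forms are isometric, so they are $\mathbb A^1$-homotopic in $X$ by Lemma 4.5. ∎

## 5. Complex points

Let $q=(\mathbb C^d,B)$ be the standard form, and let $F=F_q(\mathbb C)$ with the analytic topology. Over $\mathbb C$ we have $X=[F_q/O_d]$, whose homotopy type is the Borel construction
$$X(\mathbb C)=F_{hO_d(\mathbb C)}\simeq F_{hO(d)}.$$
Let $n=(1,\dots,1)/\sqrt d$, and let $\rho=n^\perp\subset\mathbb R^d$ be the standard representation of $S_d$. Write $D(\rho)$ and $S(\rho)$ for its unit disc and sphere.

**Theorem 5.1.** *There is a homotopy pushout square*
$$\begin{array}{ccc}S^1\times S(\rho)_{hS_d}&\to&S^1\times BS_d\\ \downarrow&&\downarrow\\ BO(d-2)&\to&X(\mathbb C).\end{array}$$
*The top map is the projection. The left map classifies the tangent bundle of $S(\rho)$ tensored with the Möbius line bundle.*

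The *weights* of a reduced algebra $A\in F$ are the nonzero numbers $w_j=\varphi(e_j)=B(e_j,e_j)$, where the $e_j$ are its primitive idempotents. Let $\Lambda\subset F$ be the set of reduced algebras whose weights all have the same argument. Let $u\colon F\to\mathbb C^d\setminus0$ send an algebra to its unit.

**Lemma 5.2.**

1. *The map $u$ is a weak equivalence from $F^0$ to the space of nonzero isotropic vectors, which is $\mathbb R_{>0}\times O(d)/O(d-2)$.*
2. *The subset $\Lambda$ is closed, and $F^0\to F\setminus\Lambda$ is a homotopy equivalence.*

*Proof.* (1) A vector is isotropic when its real and imaginary parts are orthogonal and of equal length. This identifies the target. It is homogeneous under $O_d(\mathbb C)$, so $u|_{F^0}$ is a fiber bundle.

Fix a hyperbolic pair $(e,v)$ with orthogonal complement $W$. Let $g_t$ act by $1,t,t^2$ on $e,W,v$ respectively. It multiplies $B$ by $t^2$, so $x\cdot_ty=g_t^{-1}(g_tx\cdot g_ty)$ defines a self-map of $u^{-1}(e)$. This map is polynomial in $t$. At $t=0$ it is constant with value $\alpha(W)$. Hence the fiber is contractible.

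(2) For $A\in F$, let $\Omega_A$ be the set of $a\in\ker\varphi$ such that every character of $A$ sends $a$ to the open right half-plane. This set is convex. We claim that it is nonempty exactly when $A\notin\Lambda$.

If $A$ is not reduced, $\Omega_A$ contains $1-\varphi(1)x$, where $x$ is nilpotent and $\varphi(x)=1$. If $A$ is reduced, we must solve $\sum a_jw_j=0$ with $\operatorname{Re}a_j>0$. This is impossible if the $w_j$ lie on one ray. Otherwise it is possible, because the sum of two different open half-planes with $0$ on their boundaries is $\mathbb C$.

The union of the $\Omega_A$ is open in the vector bundle $\ker\varphi$ over $F$. Hence $F\setminus\Lambda$ is open, and a partition of unity gives a continuous choice of $a\in\Omega_A$ on it.

For $s\in[0,1]$, put $c_s=1-s+sa$. Its spectrum lies in the right half-plane, so the holomorphic functional calculus gives a continuous principal square root $b_s$. Consider the homotopy $A\mapsto A_{b_s}$.

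The oriented algebra $A_{b_s}$ is isomorphic to $(A,\varphi(c_s\,\cdot))$. This orientation kills $a/c_s$, whose spectrum lies in the right half-plane. So the homotopy stays in $F\setminus\Lambda$. Since $\varphi(c_s)=(1-s)\varphi(1)$, it preserves $F^0$ and ends in $F^0$. ∎

*Proof of Theorem 5.1.* Let
$$M=\big(O(d)\times S^1\times D(\rho)\big)/(S_d\times\{\pm1\}),$$
where $(g,\lambda,y)\sim(g\sigma^{-1},\lambda,\sigma y)\sim(-g,-\lambda,y)$. This is a disc bundle over $M_0=\{y=0\}$. Let $(\epsilon_j)$ be the standard basis. Define an $O(d)$-equivariant map $\chi\colon M\to F$ by sending $(g,\lambda,y)$ to the split algebra with idempotents
$$e_j=\lambda(n_j+iy_j)\,g\epsilon_j.$$
Its unit is $\lambda g(n+iy)$, and $\varphi(1)=\lambda^2(1-|y|^2)$. Thus $\chi(\partial M)\subset F^0$. The weights have the same argument only if all $y_j$ are equal, so $\chi^{-1}(\Lambda)=M_0$.

Let $U\supset\Lambda$ be the open set of reduced algebras whose weights lie in a common open half-plane. Their ordered idempotents can be written uniquely as
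$$e_j=r_je^{i\theta_j}\lambda\, g\epsilon_j.$$
Here $(g,\lambda)\in(O_d(\mathbb C)\times S^1)/\pm1$, each $r_j>0$, and $\theta\in\rho$ satisfies $\max\theta_j-\min\theta_j<\pi/2$. So $U$ is a tubular neighborhood of $\Lambda=\{\theta=0\}$, and $M_0\to\Lambda$ is a weak equivalence.

Along $\chi$ we have $\theta=\sqrt d\,y+O(|y|^2)$. Hence a small disc subbundle of $M$, with its boundary, maps by a weak equivalence to $(U,U\setminus\Lambda)$. The open cover $F=U\cup(F\setminus\Lambda)$ and Lemma 5.2(2) now give an equivariant map that is a weak equivalence
$$F^0\cup_{\partial M}M\ \simeq\ F.\tag{5.3}$$

Take homotopy orbits under $O(d)$. The space $F^0$ becomes $BO(d-2)$ by Lemma 5.2(1), and $M$ becomes $(S^1/\pm1)\times D(\rho)_{hS_d}$. The bundle of rank $d-2$ on $F^0$ is the orthogonal complement of the real and imaginary parts of the unit. On $\partial M$ it is $g\langle n,y\rangle^\perp$. Since $\langle n,y\rangle^\perp=T_yS(\rho)$ and $-1$ acts on $g$ by a sign, the attaching map is as stated. ∎

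**Corollary 5.4.** *For every abelian group $G$,*
$$H^i(X(\mathbb C);G)\simeq H^i(BO(d-2);G)\oplus H^{i-d+1}(S_d;G^{\rm sgn})\oplus H^{i-d}(S_d;G^{\rm sgn}).$$
*In particular, $H^*(X(\mathbb C);\mathbb Q)=\mathbb Q[p_1,\dots,p_{\lfloor d/2\rfloor-1}]$.*

*Proof.* The composite $BO(d-2)\to X(\mathbb C)\to BO(d)$ is the standard map, which has a stable retraction [MP]. So the long exact sequence of the pair $(X(\mathbb C),BO(d-2))$ splits. The quotient is the Thom space of $\rho$ over $S^1\times BS_d$. Apply the Thom isomorphism. ∎

## 6. The stable range

A map is *$c$-connected* if it is bijective on $\pi_i$ for $i<c$ and surjective on $\pi_c$.

**Theorem 6.1.** *With $c(d)$ as in the introduction, $\eta\colon X(\mathbb C)\to BO(d)$ is $c(d)$-connected and is not $(c(d)+1)$-connected.*

Let $Q=O(\rho)/S_d$, and let $\tau$ be the involution of $H_*(Q)$ induced by a reflection in $O(\rho)$.

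**Lemma 6.2.** *Let $d\ge3$ and $m=c(d)-d+1$. Then $\tilde H_i(Q)=0$ for $i<m$, and $1+\tau$ is not surjective on $H_m(Q)$.*

*Proof.* We have $Q=SO(d-1)/\mathfrak A_d$, where $\mathfrak A_d$ is the alternating group, and $\tau$ is conjugation by a transposition. If $H_m(Q)$ is infinite, the second claim holds because $1+\tau$ has only the eigenvalues $0$ and $2$ modulo torsion. This settles $d=3$, where $Q$ is a circle and $m=1$.

For $d\ge4$, write $Q=\mathrm{Spin}(d-1)/\tilde{\mathfrak A}_d$. The double cover $\tilde{\mathfrak A}_d$ is non-split, since the lifts of $(12)(34)$ have order $4$. The spin group is $2$-connected, so $H_i(Q)=H_i(\tilde{\mathfrak A}_d)$ for $i\le2$. Moreover $H_3(Q;\mathbb Q)=H_3(\mathrm{Spin}(d-1);\mathbb Q)\ne0$.

For $d=4$, we have $m=1$ and $H_1(Q)=\mathbb Z/3$, on which $\tau=-1$.

For $d\ge5$, the group $\tilde{\mathfrak A}_d$ is perfect. By Schur [S], $H_2(\mathfrak A_d)$ is $\mathbb Z/6$ for $d=6,7$ and $\mathbb Z/2$ otherwise, while $H_2(S_d)=\mathbb Z/2$. For $d=6,7$ we therefore get $H_2(Q)=\mathbb Z/3$. Here $m=2$, and $\tau=-1$ because $H_2(S_d)$ has no $3$-torsion. In the remaining cases $H_2(Q)=0$, $m=3$, and $H_3(Q)$ is infinite. ∎

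*Proof of Theorem 6.1.* The homotopy fiber of $\eta$ is $F$. We show that its first nonzero homotopy group lies in degree $c(d)$.

Define a disc bundle $M'\to M_0'$ like $M\to M_0$, with $O(\rho)$ in place of $S_d$. Every non-isotropic vector can be written as $r\lambda(a+ib)$, where $r>0$, $|\lambda|=1$, and $a,b$ are orthogonal real vectors with $|b|<|a|=1$. This expression is unique up to a simultaneous change of sign of $\lambda,a,b$. Hence $(g,\lambda,y)\mapsto\lambda g(n+iy)$ gives a homeomorphism
$$O(d)/O(d-2)\cup_{\partial M'}M'\ \simeq\ (\mathbb C^d\setminus0)/\mathbb R_{>0}=S^{2d-1}.$$

Under (5.3), the map $u\colon F\to S^{2d-1}$ is a weak equivalence on the first piece and the projection $M\to M'$ on the second. For $d=2$ we have $M=M'$, so $F\simeq S^3$, as required.

Let $d\ge3$. The pair $(M,\partial M)$ is $(d-2)$-connected, so $F$ is connected and $\pi_1F^0\to\pi_1F$ is surjective. For $d\ge4$, the space $F^0$ is simply connected. For $d=3$, its fundamental group is generated by the circle $y\mapsto\chi(1,1,y)$, which bounds a disc in $M$. So $F$ is simply connected.

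Let $\omega$ be the orientation character of $M'\to M'_0$. The Thom isomorphism gives
$$H_i(S^{2d-1},F)\simeq H_{i-d+1}(M_0',M_0;\mathbb Z^\omega),$$
where the relative groups are formed with mapping cylinders. The map $M_0\to M_0'$ is the bundle with fiber $Q$ associated with the same principal $O(\rho)$-bundle as $M'$.

By Lemma 6.2 and the Serre spectral sequence, the right side vanishes for $i<d+m$. For $i=d+m$ it is $H_0(M_0';H_m(Q)\otimes\mathbb Z^\omega)$. Every loop acts on these coefficients by $1$ or by $-\tau$. So this group surjects onto $H_m(Q)/(1+\tau)$, which is nonzero.

In all cases $d+m\le2d-2$. The first nonzero reduced homology group of $F$ therefore lies in degree $d+m-1=c(d)$. The Hurewicz theorem completes the proof. ∎
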